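\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{con}[theorem]{Conjecture}

\title{Thresholds for rational points on random hypersurfaces of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11D45 (11G50, 14G05, 60C05)}
\keywords{Hasse principle, Fano hypersurfaces, rational points, random polynomials}

\begin{document}

\begin{abstract}
We study the probability that a hypersurface of degree $d$ in $\mathbb{P}^n$ with random coefficients $\pm1$ has a rational point. We determine it throughout the Fano range $n\geq d$, with an exponentially small error. When $d$ is not a power of $2$ we show that $n\geq 0.382d$ suffices, with a doubly exponentially small error, and we find the exact threshold in $n$ for a point of height at most $e^{cd}$.
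\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How likely is a random Diophantine equation to have a solution? For hypersurfaces of fixed degree $d$ in $\mathbb{P}^n$, ordered by the size of their coefficients, Poonen and Voloch \cite{PV} predicted that the Hasse principle almost always holds in the Fano range $n\geq d$, and that rational points almost never exist in the general type range. The first prediction was confirmed in dimension at least $3$ by Browning, Le Boudec and Sawin \cite{BLS}. One can instead keep the coefficients bounded and let the degree grow. In this {\em large degree model}, the irreducibility of univariate polynomials has been studied by Konyagin \cite{Kon} and by Breuillard and Varj\'u \cite{BV}, and the smoothness of hypersurfaces by Ono and Swaminathan \cite{OS}.

The study of rational points in this model was begun by Browning and Sawin \cite{BS}, whose notation we adopt. Put $N_{d,n}=\binom{n+d}{d}$, and write $\mathbb{B}_{d,n}$ for the set of hypersurfaces $V\subset\mathbb{P}^n$ cut out by a form of degree $d$ all of whose $N_{d,n}$ coefficients are $\pm1$. Let $r_{d,n}$ be the proportion of $V\in\mathbb{B}_{d,n}$ with $V(\QQ)\neq\emptyset$. The main result of \cite{BS} is that
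$$
r_{d,n}=1+O(d^{-1/4})\qquad\text{for } n\geq d+\log d.
$$
It is also shown there that $r_{d,n}=1+O(d^{-1/2})$ for $n\geq d^{1/2}\log d$, provided that $d$ lies in a certain set of density $1$. We are not aware of any later improvement. Our first result covers the whole Fano range.

\begin{theorem}\label{t:fano}
There is an absolute constant $c>0$ such that, for $n\geq d\geq 4$, we have
$$
r_{d,n}=1+O(e^{-cd}),
$$
unless $n=d$ is a power of $2$, in which case
$$
2^{-d-3}\leq \tfrac12-r_{d,d}\ll e^{-cd}.
$$
In both cases the Hasse principle fails for a proportion $O(e^{-cd})$ of $\mathbb{B}_{d,n}$.
\end{theorem}

If $d$ is a power of $2$ and $n<d$, then no member of $\mathbb{B}_{d,n}$ has a $2$-adic point \cite[Lemma 2.2]{BS}. Hence no larger range of $n$ is possible for all $d$, and in the exceptional case the error term is best possible, apart from the value of $c$.

For all other degrees one can go far into the general type range. Let $r_{d,n}(B)\leq r_{d,n}$ be the proportion of $V\in\mathbb{B}_{d,n}$ with a rational point of naive height at most $B$. Let $\nu_0=0.381\ldots$ be the solution $\nu>1/3$ of
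$$
(3\nu)^{3\nu}(3\nu-1)^{1-3\nu}=8/3^{3/2}.
$$

\begin{theorem}\label{t:double}
Let $\ve>0$. Assume that $n\geq(\nu_0+\ve)d$ if $d$ is not a power of $2$, and that $n\geq(1+\ve)d$ otherwise. Then there exists $c>0$, depending only on $\ve$, such that
$$
r_{d,n}\geq r_{d,n}(1)=1+O_\ve\left(\exp(-e^{cd})\right).
$$
\end{theorem}

When $d$ is even, the sum of all monomials of degree $d$ is positive definite \cite{Hun}, so that $1-r_{d,n}\geq 2^{1-N_{d,n}}$. For $n\ll d$ this shows that the error term in Theorem \ref{t:double} also has the optimal shape.

We next locate the threshold for each individual degree. Call $\ell$ {\em admissible} if $N_{d,\ell}$ is even. The least admissible integer is $q=2^{v_2(d)}$. For admissible $\ell$ put
$$
\lambda_\ell=2^{\ell-N_{d,\ell}}\binom{n+1}{\ell+1}\binom{N_{d,\ell}}{N_{d,\ell}/2},
$$
and put $\lambda_\ell=0$ otherwise. By \cite[Lemma 4.2]{BS}, the sum $\Lambda_{d,n}=\sum_{\ell=1}^n\lambda_\ell$ is the mean number of points of height $1$.

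\begin{theorem}\label{t:poisson}
There is an absolute constant $c>0$ such that, as $d\to\infty$ through integers that are not powers of $2$, we have
$$
r_{d,n}(B)=1-\exp(-\Lambda_{d,n})+o(1),
$$
uniformly in $n\geq 1$ and $1\leq B\leq e^{cd}$. In particular, $r_{d,n}\to1$ whenever $\Lambda_{d,n}\to\infty$.
\end{theorem}

For fixed $q$ the transition occurs at $n\asymp d^{q/(2q+2)}$. For example, if $d$ is odd and $n\sim\kappa d^{1/4}$, then $r_{d,n}(B)\to1-\exp(-\sqrt{2/\pi}\,\kappa^2)$. For $d=3\cdot2^k$ it occurs at $n\sim\nu_0d$, so that $\nu_0$ is optimal for points of height at most $e^{cd}$. When $q$ is small we also have a strong estimate just above the threshold.

\begin{theorem}\label{t:small}
There is an absolute constant $c>0$ such that, if $q\leq d^{1/2}/15$ and $n\geq q$, then
$$
r_{d,n}=1+O\left(\exp(-c\min\{n,\lambda_q\})\right).
$$
In particular, $r_{d,n}=1+O(\exp(-n^{1/2}))$ for $n\geq d^{1/2}$ and $d$ in a set of density $1$.
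\end{theorem}

We have not been able to remove the height restriction from Theorem \ref{t:poisson}. For $r_{d,n}$ itself, only the lower bound in the following statement is proved here.

\begin{con}
Theorem \ref{t:poisson} holds with $r_{d,n}$ in place of $r_{d,n}(B)$.
\end{con}

The upper bound would imply that almost all curves in $\mathbb{B}_{d,2}$ have no rational point, which is a large degree analogue of the second prediction of Poonen and Voloch.

The proofs are completed in Section \ref{s:proofs}. Section \ref{s:local} refines the $2$-adic obstruction found in \cite{BS}, and Section \ref{s:signs} collects estimates for sums of signs. In Section \ref{s:one} we study points of height $1$, as in \cite{BS}, but we split them into many conditionally independent families and we compute all moments of their number. Section \ref{s:mid} rules out points of intermediate height. When $d$ is a power of $2$ and $n$ is close to $d$, there are too few points of height $1$ to give an exponential error term. In Section \ref{s:large} we use instead points with prime coordinates of size $d^{4d}$. The second moment calculation there is modelled on that in \cite{BLS}, with the lattice point counting replaced by a local limit theorem. Its proof uses a nearest integer argument in the spirit of \cite{Kon,BV}.

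\section{Local solubility}\label{s:local}

Throughout, $f=\sum_{|m|=d}\xi_mx^m$ is a form in $x_0,\dots,x_n$ whose coefficients $\xi_m$ are independent uniform signs. Setting $x_n=0$ shows that $r_{d,n}$ and $r_{d,n}(B)$ are non-decreasing in $n$. The letter $c$ denotes a positive constant that may change from line to line.

By \cite[Lemma 2.1]{BS}, the integer $N_{d,\ell}$ is even precisely when $d$ and $\ell$ have a binary digit $1$ in common. In particular, every odd multiple of $q$ is admissible. The congruence modulo $4$ in the following proof is taken from \cite[Lemma 2.2]{BS}.

\begin{lemma}\label{l:local}
Let $d\geq4$ be a power of $2$.
\begin{enumerate}
\item If $n=d$, then $f$ has a non-trivial zero over $\QQ_2$ with probability at most $\frac12-2^{-d-3}$.
\item If $n=d+1$, if $x_0,\dots,x_d$ are odd and if $x_{d+1}$ is even, then
$$f(x)\equiv f(1,\dots,1,0)+x_{d+1}\bmod 4.$$
\end{enumerate}
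\end{lemma}

\begin{proof}
Let $n=d$ and $\one=(1,\dots,1)$. If $x$ has exactly $\ell+1$ odd coordinates then $f(x)\equiv N_{d,\ell}\bmod2$. Since no $\ell<d$ is admissible, every primitive $2$-adic zero has the form $\one+2y$. The coefficient of $y^\kappa$ in $f(\one+y)$ has the same parity as
$$
\sum_{|m|=d}\prod_i\binom{m_i}{\kappa_i}=\binom{2d}{d-|\kappa|},
$$
which is even for $|\kappa|\leq2$ and divisible by $4$ for $|\kappa|=1$. Hence $f(\one)$ and the $\partial_if(\one)$ are even, and
\begin{equation}\label{e:taylor}
f(\one+2y)\equiv f(\one)+2\sum_i\partial_if(\one)y_i\bmod 8.
\end{equation}
Thus there is no zero if $f(\one)\equiv2\bmod4$, which has probability $1/2$. Nor is there one if $f(\one)\equiv4\bmod8$ and $4\mid\partial_if(\one)$ for all $i$.

Write $\xi_m=1-2\zeta_m$. The conditions on the derivatives say that $\sum_m\zeta_mm=0$ in $\mathbb{F}_2^{d+1}$. This has probability at least $2^{-d}$, since the vectors $m$ lie in a hyperplane. It does not involve the $\zeta_m$ attached to $x_0^d,x_1^d,x_2^d$, whose sum takes each value modulo $4$ with probability at least $1/8$. This proves (1).

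For (2), apply \eqref{e:taylor} to $f(x_0,\dots,x_d,0)$, and note that the coefficient of $x_{d+1}$ in $f$ is a sum of $N_{d-1,d}$ odd terms, with $N_{d-1,d}$ odd.
\end{proof}

From now on we assume that $d$ is sufficiently large.

\section{Sums of random signs}\label{s:signs}

For $0\leq j\leq\ell\leq d$ and fixed $k$, the product formula for $N_{d,\ell}$ gives
\begin{equation}\label{e:ratios}
N_{d,\ell-j}\leq2^{-j}N_{d,\ell},\qquad N_{d-1,\ell}\geq\tfrac12N_{d,\ell},\qquad N_{d-k,\ell}\gg_kN_{d,\ell}.
\end{equation}
For any $\ell$, the number of monomials $x^m$ of degree $d$ in $\ell+1$ variables, with $m$ in a given class modulo $2$, is at most
\begin{equation}\label{e:parity}
N_{\lfloor d/2\rfloor,\ell}\leq N_{d,\ell}\prod_{j=1}^\ell\frac{d/2+j}{d+j}\leq(3/4)^{\min\{d,\ell\}}N_{d,\ell}.
\end{equation}
If $S_M$ is a sum of $M$ independent signs, then the local limit theorem states that
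\begin{equation}\label{e:llt}
\Pr(S_M=t)=\sqrt{\frac2{\pi M}}\left(e^{-t^2/2M}+o(1)\right)
\end{equation}
as $M\to\infty$, uniformly for $t\equiv M\bmod2$. Writing $\|\cdot\|$ for the distance to the nearest integer, we also have
\begin{equation}\label{e:cos}
|\cos\pi t|\leq\exp(-\pi^2\|t\|^2/2).
\end{equation}

The next result is a form of Hal\'asz's inequality \cite{Hal}. The proof through H\"older's inequality is well known; compare \cite{FJZ} and \cite{OS}.

\begin{lemma}\label{l:halasz}
Suppose that a family of vectors $v_i\in\ZZ^k$ contains $M\geq1$ disjoint bases of $\QQ^k$. Then $\Pr(\sum_i\xi_iv_i=t)\leq M^{-k/2}$ for every $t$.
\end{lemma}

\begin{proof}
By Fourier inversion the probability is at most $\int_{[0,1]^k}\prod_i|\cos(2\pi\theta\cdot v_i)|\,d\theta$. Retain only the $M$ bases and apply H\"older's inequality. A non-singular integer matrix preserves Haar measure on the torus, so we obtain the bound $(\int_0^1|\cos2\pi\theta|^Md\theta)^k$. This is at most $M^{-k/2}$ by \eqref{e:cos}.
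\end{proof}

We also need a special case of the Hanson--Wright inequality \cite{HW}.

\begin{lemma}\label{l:hw}
Let $Q$ be a positive semidefinite quadratic form with trace at most $1/100$ and eigenvalues $\mu_j\leq\kappa$. Then $\Pr(Q(\xi)>1/4)\leq e^{-1/(20\kappa)}$.
\end{lemma}

\begin{proof}
Write $Q(\xi)/(4\kappa)=|A\xi|^2/2$ with $A$ symmetric, and let $\gamma$ be a standard Gaussian vector. Since $\cosh t\leq e^{t^2/2}$, we have
$$
\EE e^{Q(\xi)/(4\kappa)}=\EE e^{\gamma\cdot A\xi}\leq\EE e^{|A\gamma|^2/2}=\prod_j\left(1-\frac{\mu_j}{2\kappa}\right)^{-1/2}\leq e^{1/(200\kappa)}.
$$
Now apply Markov's inequality.
\end{proof}

\section{Points of height one}\label{s:one}

We represent points of height $1$ by vectors with entries in $\{-1,0,1\}$. The {\em support} $S_x$ of $x$ is the set of indices of its non-zero coordinates. A monomial {\em lies on} a set $S$ if it only involves variables indexed by $S$. If $\#S=\ell+1$ then $2^\ell$ points have support $S$, and at each of them $f$ is a sum of $N_{d,\ell}$ signs.

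\subsection*{Independent families}

\begin{lemma}\label{l:trials}
Let $\ell\leq d$ be admissible and put $N=N_{d,\ell}$. Let $\mathcal{F}_1,\dots,\mathcal{F}_K$ be disjoint families, each consisting of $F\geq1$ subsets of $\{0,\dots,n\}$ of size $\ell+1$. Call a monomial {\em shared} if it lies on members of two different families. Assume that at most $N/100$ shared monomials lie on each of the $KF$ sets, and that no index belongs to more than $\tau KF$ of these sets. Then
$$
1-r_{d,n}(1)\leq\exp\left(-cK\min\{1,2^\ell FN^{-1/2}\}\right)+\exp\left(-c\tau^{-1}(4/3)^\ell\right).
$$
\end{lemma}

\begin{proof}
Let $U_i$ be the set of points of height $1$ with support in $\mathcal{F}_i$, and let $g$ be the part of $f$ made up of the shared monomials. Let $Q(\xi)$ be the mean of $g(x)^2/N$ over $x\in\bigcup_iU_i$. This quadratic form has trace at most $1/100$.

On averaging over the signs of $x$, we see that the $(m,m')$ entry of its matrix vanishes unless $m\equiv m'\bmod2$. In that case it is $1/N$ times the proportion of the $KF$ sets on which both monomials lie. By \eqref{e:parity} the row sums, and hence the eigenvalues, are at most $\tau(3/4)^\ell$. Lemma \ref{l:hw} shows that $\Pr(Q>1/4)$ is bounded by the second term in the statement.

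We now condition on $g$, assuming that $Q\leq1/4$. For at least $K/2$ indices $i$, we have $|g(x)|\leq N^{1/2}$ for at least half of the $x\in U_i$. Let $X_i$ be the number of zeros of $f$ in $U_i$. The $X_i$ are conditionally independent, so it suffices to prove that $\Pr(X_i>0)\gg\min\{1,\lambda\}$ for these indices, where $\lambda=2^\ell FN^{-1/2}$.

For $x\in U_i$, the value $f(x)-g(x)$ is a sum of $M$ signs, where $0.99N\leq M\leq N$. We have $g(x)\equiv M\bmod2$, since $N$ is even. Thus \eqref{e:llt} yields $\EE X_i\asymp\lambda$.

Next let $x,y\in U_i$ be distinct, and consider the vectors $(x^m,y^m)$. If $S_x\neq S_y$, then at least $N_{d-1,\ell}\geq N/2$ of them equal $\pm(1,0)$, and likewise for $\pm(0,1)$. If $S_x=S_y$, choose $j,k\in S_x$ with $x_jy_j=-x_ky_k$. For each monomial $\mu$ of degree $d-1$ on $S_x$, one of $\mu x_j,\mu x_k$ gives $\pm(1,1)$ and the other gives $\pm(1,-1)$. Each type therefore occurs at least $N/4$ times.

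In both cases the unshared monomials supply at least $N/5$ disjoint bases of $\QQ^2$. Lemma \ref{l:halasz} gives $\EE X_i^2\ll\lambda+\lambda^2$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection*{The Poisson law}

For the rest of this section we assume that $n\leq2d/5$, and limits are taken as $d\to\infty$. Let $U$ be the set of points $x$ of height $1$ for which $\ell=\#S_x-1$ is admissible. For $x\in U$ put
$$
p(x)=\Pr(f(x)=0)\sim\sqrt{2/(\pi N_{d,\ell})}.
$$
Every zero of height $1$ lies in $U$, and $\sum_{x\in U}p(x)=\Lambda_{d,n}$. We first show that large supports are negligible.

\begin{lemma}\label{l:tails}
There is an absolute constant $\delta\in(0,1)$ such that $\sum_{\ell>(1-\delta)n}\lambda_\ell=o(1)$. If $n\leq d^{2/3}$, then $\sum_{\ell+1>\ve(n+1)}\lambda_\ell=o(1)$ for each fixed $\ve>0$.
\end{lemma}

\begin{proof}
We have $\lambda_\ell\leq2^\ell\binom{n+1}{\ell+1}N_{d,\ell}^{-1/2}$ and $N_{d,\ell}\geq d^\ell/\ell!\gg(5/2)^{2\ell}$, by Stirling's formula. If $\delta$ is small and $\ell>(1-\delta)n$, then $\binom{n+1}{\ell+1}\ll(9/8)^\ell$. Since also $N_{d,\ell}\geq d$, it follows that
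$$
\lambda_\ell\ll\min\{(9/10)^\ell,(9/4)^\ell d^{-1/2}\},
$$
which gives the first claim. In the second sum we have $N_{d,\ell}\geq(d/\ell)^\ell\geq d^{\ell/3}$, whence $\lambda_\ell\leq2^{\ell+(\ell+1)/\ve}d^{-\ell/6}$.
\end{proof}

\begin{lemma}\label{l:tuple}
The probability that $f$ vanishes at $k$ distinct points $x^{(1)},\dots,x^{(k)}\in U$ is $O_k(\prod_ip(x^{(i)}))$.
\end{lemma}

\begin{proof}
List the distinct supports as $S_1,S_2,\dots$ in order of non-decreasing size. At stage $j$, reveal the remaining coefficients of the monomials on $S_j$. Suppose that $h$ of the points have support $S_j$, where $\#S_j=\ell+1$. Choosing a variable from each $S_j\setminus S_i$ with $i<j$, we obtain a monomial $\mu_0$ of degree $j-1$ on $S_j$, no multiple of which lies on an earlier support.

Any $h$ distinct points impose independent conditions on forms of degree $h-1$. Hence there are monomials $\mu_1,\dots,\mu_h$ of degree $h-1$ on $S_j$ whose vectors of values at the $h$ points form a basis of $\QQ^h$. The same is then true of $\mu\mu_0\mu_1,\dots,\mu\mu_0\mu_h$, for each monomial $\mu$ of degree $d-j-h+2$ on $S_j$. Each of these sets meets at most $h^2$ of the sets, so by \eqref{e:ratios} we can select $\gg_kN_{d,\ell}$ disjoint ones. By Lemma \ref{l:halasz}, the conditional probability that $f$ vanishes at the $h$ points is $O_k(N_{d,\ell}^{-h/2})$. It remains to multiply over $j$.
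\end{proof}

\begin{lemma}\label{l:poisson}
If $\Lambda_{d,n}\to\Lambda<\infty$ along a sequence with $n\leq2d/5$, then the number of zeros of $f$ of height $1$ converges in distribution to a Poisson variable of mean $\Lambda$.
\end{lemma}

\begin{proof}
Let $\omega(x,y)$ be the proportion of the monomials on $S_x$ that also lie on $S_y$. We claim that
\begin{equation}\label{e:overlap}
\sum_{x,y\in U}p(x)p(y)\omega(x,y)=o(1).
\end{equation}
Fix $x$, with $\#S_x=\ell+1$, and average over those $y$ with $\#S_y=\beta(n+1)$. A monomial involving exactly $j$ variables lies on $S_y$ with probability at most $\beta^j$. We may treat the ranges $n\leq d^{2/3}$ and $n>d^{2/3}$ separately.

In the first range, Lemma \ref{l:tails} allows us to assume that $\beta\leq\ve$. The sum is then at most $\ve\Lambda^2+o(1)$, for every $\ve>0$.

In the second range, it allows us to assume that $\beta\leq1-\delta/2$. Moreover $\ell\geq q\to\infty$, since otherwise $\lambda_q\gg_q n^{q+1}d^{-q/2}$ would be unbounded. By \eqref{e:ratios}, the proportion of monomials on $S_x$ involving at most $j$ variables is at most $(\ell+1)^j2^{j-1-\ell}$, which tends to $0$ for fixed $j$. The average of $\omega(x,y)$ therefore tends to $0$ uniformly, and \eqref{e:overlap} follows.

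Choose $\ve_d\to0$ so slowly that the pairs with $\omega(x,y)>\ve_d$ contribute $o(1)$ to $\sum p(x)p(y)$. Fix $k$, and call a $k$-tuple {\em separated} if $\omega(x^{(i)},x^{(j)})\leq\ve_d$ for all $i\neq j$. The sum of $\prod_ip(x^{(i)})$ over separated tuples is $\Lambda^k+o(1)$, and over the other tuples it is $o(1)$. By Lemma \ref{l:tuple}, the latter contribute $o(1)$ to the $k$th factorial moment.

Given a separated tuple, condition on the coefficients of all monomials lying on at least two of the supports. These make up a proportion at most $k\ve_d$ of the $N_i$ monomials on the $i$th support. By Chebyshev's inequality, with probability $1-o(1)$ they contribute $o(N_i^{1/2})$ to $f(x^{(i)})$ for each $i$. The remaining parts of the $f(x^{(i)})$ are independent sums of $(1-o(1))N_i$ signs. As $N_i$ is even, the parity condition in \eqref{e:llt} holds.

Hence the conditional probability that $f$ vanishes on the tuple is always $O_k(\prod_ip(x^{(i)}))$, and with probability $1-o(1)$ it is $(1+o(1))\prod_ip(x^{(i)})$. The $k$th factorial moment therefore tends to $\Lambda^k$ for every $k$, which proves the lemma.
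\end{proof}

\section{Points of intermediate height}\label{s:mid}

\begin{lemma}\label{l:mid}
There is an absolute constant $c>0$ such that, for $n\leq2d/5$, the probability that $f$ has a rational zero of height in $(1,e^{cd}]$ is $O(e^{-cd})$.
\end{lemma}

\begin{proof}
Let $x$ be a point of height in $(1,B]$, where $B=e^{cd}$, with $s+1$ non-zero coordinates. A binary form with coefficients $\pm1$ has no rational zero of height exceeding $1$, so we may assume that $s\geq2$. Scale $x$ so that a coordinate of largest modulus equals $1$. The others are then fractions in $[-1,1]$, whose largest denominator $b$ satisfies $2\leq b\leq B$. After relabelling, we have $x_0=1$ and $x_1=a/b$ in lowest terms.

Put $h=\lfloor d/50\rfloor$ and $k=d-h$, and let $M$ be the largest even integer not exceeding $N_{h,s-1}$. Since $N_{h,s-1}\geq\max\{h+1,2^{\min\{h,s-1\}}\}$, we see that $M\to\infty$ and $\log M\gg s$. Choose $M$ monomials $\mu$ of degree $h$ in the $s$ variables of the support other than $x_1$. The monomials $\mu x_0^{k-j}x_1^j$ with $0\leq j\leq k$ are distinct. After clearing denominators, their values take the form $u_\mu a^jb^{k-j}$, with $u_\mu$ a non-zero integer.

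Fourier inversion and H\"older's inequality give
$$
\Pr(f(x)=0)\leq\int_0^1\prod_\mu\prod_{j=0}^k|\cos(2\pi\theta u_\mu a^jb^{k-j})|\,d\theta
\leq\int_0^1\prod_{j=0}^k\cos^M(2\pi\theta a^jb^{k-j})\,d\theta.
$$
The right hand side is the probability that $\sum_jW_ja^jb^{k-j}=0$, where the $W_j$ are independent copies of $S_M/2$. Given $W_k,\dots,W_{j+1}$, this equation confines $W_j$ to one class modulo $b$.

The distribution of $W_j$ is unimodal. In any class modulo $b$, each point probability other than the largest is thus bounded by the mean over a block of $b$ consecutive integers, and these blocks can be taken disjoint. The class therefore has probability at most $1/b+M^{-1/2}$, and so
$$
\Pr(f(x)=0)\leq\left(1/b+M^{-1/2}\right)^k,\qquad k\geq0.98d.
$$

There are at most $b^2$ non-zero fractions in $[-1,1]$ with denominator at most $b$. The points with $b\leq M^{1/2}/100$ therefore contribute at most
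$$
(n+1)\sum_{b\geq2}(b^2+1)^{0.4d}(1.01/b)^{0.98d}\leq(n+1)\sum_{b\geq2}b^{-0.03d}\ll e^{-cd}.
$$
Here we have used the inequality $(1+b^{-2})^{0.4}1.01^{0.98}\leq b^{0.15}$, which only needs to be checked at $b=2$.

If $b>M^{1/2}/100$ then $1/b+M^{-1/2}\leq M^{-1/3}$. For given $s$, such points contribute at most $(n+1)2^nB^{2s+1}M^{-0.3d}$. Since $\log M\gg s$, we have $B^{2s+1}\leq M^{0.1d}$ if $c$ is small enough. The sum over $s$ is then $O(e^{-d})$.
\end{proof}

\section{The first and second moments for large points}\label{s:large}

In this section $d$ is a power of $2$ and $n\in\{d,d+1\}$. If $n=d+1$ we also fix $u\in\{2,4\}$. Put
$$
N=N_{d,n},\qquad B=d^{4d},\qquad\eta=d^{-8},\qquad I=[B,(1+1/d)B].
$$
Consider the vectors $x\in\ZZ^{n+1}$ with $|x_i|\in I$ for all $i$, such that $|x_0|,\dots,|x_d|$ are distinct primes and, if $n=d+1$, such that $|x_{d+1}|/u$ is prime. Their coordinates are pairwise coprime. By the prime number theorem with its classical error term, there are at least $(B/d^3)^{n+1}$ such vectors. We now let $U$ denote the set of those for which
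\begin{equation}\label{e:good}
\max_i\|kx_i/x_0\|>\eta\qquad\text{for all integers $k$ with } x_0\nmid k.
\end{equation}
This set is invariant under changing the signs of coordinates.

If \eqref{e:good} fails for given $x_0$ and $k\bmod x_0$, then each $x_i$ with $i\geq1$ lies in one of at most $5\eta B$ classes modulo $x_0$. Hence it fails for at most $8B^2(10\eta B)^n$ vectors, and so
\begin{equation}\label{e:U}
\#U\gg(B/d^3)^{n+1}.
\end{equation}
For $x\in U$ and $\gamma\in\RR$, we claim that
\begin{equation}\label{e:good2}
\max_i\|\gamma x_i\|\leq\eta/3\quad\Longrightarrow\quad\|\gamma\|\leq\eta/(3B).
\end{equation}
Indeed, the nearest integer $k$ to $\gamma x_0$ satisfies $\|kx_i/x_0\|\leq\eta$ for all $i$, so that $x_0\mid k$.

The following estimate controls the minor arcs.

\begin{lemma}\label{l:minor}
For $x\in U$, $h\in\{d-1,d\}$ and $\alpha\in\RR$, we have
$$
\sum_{|m|=h}\|\alpha x^m\|^2\geq\min\left\{N_{h,n}B^{2h}\|\alpha\|^2,\,2^d\right\}.
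$$
\end{lemma}

\begin{proof}
If $\|\alpha\|\leq\eta B^{-h}/3$ then $\|\alpha x^m\|=\|\alpha\|\,|x^m|\geq\|\alpha\|B^h$, and we are done. Otherwise, call a monomial $\mu$ of degree $j\leq h$ {\em large} if $\|\alpha\mu(x)\|>\eta B^{j-h}/3$. The monomial $1$ is large.

Suppose that $\mu$ is large of degree $j\leq h-2$, and put $\gamma=\alpha\mu(x)$. We claim that all but at most one of the $\mu x_i$ are large. If $\mu x_i$ and $\mu x_{i'}$ are not, then the nearest integers $k_i,k_{i'}$ to $\gamma x_i,\gamma x_{i'}$ satisfy $|k_ix_{i'}-k_{i'}x_i|<1$. Since $x_i$ and $x_{i'}$ are coprime, we get $x_i\mid k_i$. Thus $\|\gamma\|\leq\eta B^{j-h}/3$, which is a contradiction.

If $\mu$ is large of degree $h-1$, then at least one $\mu x_i$ is large, by \eqref{e:good2}. Hence at least $n^{h-1}$ ordered products of $h$ variables are large. The number of large monomials of degree $h$ is therefore at least
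$$
n^{h-1}/h!\geq d^{d-1}/d!\gg d^{-3/2}e^d,
$$
and each contributes at least $\eta^2/9$ to the sum.
\end{proof}

For $x\in U$, put $p(x)=\Pr(f(x)=0)$ and $\sigma(x)^2=\sum_{|m|=d}x^{2m}\asymp NB^{2d}$.

\begin{lemma}\label{l:first}
We have $p(x)=\sqrt{2/\pi}\,\sigma(x)^{-1}(1+O(e^{-cd}))$.
\end{lemma}

\begin{proof}
The integer $f(x)$ is even, since $N_{d,d}$ is. Hence
$$
p(x)=\int_{-1/2}^{1/2}\prod_m\cos(\pi\alpha x^m)\,d\alpha.
$$
For $|\alpha|\leq d/\sigma(x)$ the integrand is $\exp(-\pi^2\alpha^2\sigma(x)^2/2+O(d^4/N))$. By \eqref{e:cos} and Lemma \ref{l:minor}, the remaining range contributes $O(e^{-cd^2}/\sigma(x)+e^{-2^d})$. This suffices, since $\log\sigma(x)\ll d^2\log d$.
\end{proof}

Let $x,y\in U$ with $y\neq\pm x$. Let $D$ be the greatest common divisor of the minors $x_iy_j-x_jy_i$, which is even because $x\equiv y\bmod2$. Writing $|\cdot|$ for the Euclidean norm, put
$$
\Delta=\frac{|x\wedge y|}{D}\leq\frac{2dB^2}{D},\qquad\rho=\frac{1}{\sigma(x)\sigma(y)}\sum_mx^my^m.
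$$
We call the pair {\em generic} if $\Delta\geq B^2/d^4$, $D=2$ and $\rho^2\leq(7/8)^d$.

\begin{lemma}\label{l:pair}
The probability that $f(x)=f(y)=0$ is $O(d^{14}B^2\Delta^{-1}p(x)p(y))$. For generic pairs it is at most $(2+O(e^{-cd}))p(x)p(y)$.
\end{lemma}

\begin{proof}
Put $\Phi(\alpha,\beta)=\sum_m\|\alpha x^m+\beta y^m\|^2$, and let $\mathfrak{M}\subset(\RR/\ZZ)^2$ be the set where $\Phi\leq d^3$. By Fourier inversion and \eqref{e:cos}, the probability is at most
\begin{equation}\label{e:pair}
\iint_{\mathfrak{M}}e^{-\pi^2\Phi/2}\,d\alpha\,d\beta+e^{-d^3},
\end{equation}
in which the last term is negligible.

In order to separate $\alpha$ from $\beta$, we use the lattice $\Gamma=\{w\in\ZZ^{n+1}:w\cdot y=0\}$. Its dual is the orthogonal projection of $\ZZ^{n+1}$ to $y^\perp$. By \eqref{e:good2}, the dual has no non-zero vector of length at most $\eta/3$. Banaszczyk \cite{Ban} proved that, for a lattice of rank $n$, the covering radius multiplied by the length of the shortest non-zero dual vector is at most $n/2$. Thus every point of $y^\perp$ is within $R=2d^9$ of $\Gamma$.

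Let $W=\{w\in\Gamma:|w|\leq3R\}$. For each unit vector $v\in y^\perp$ there exists $w\in W$ with $|w-2Rv|\leq R$. Any vector of $\Gamma$ longer than $3R$ can therefore be shortened by subtracting an element of $W$, and so $W$ generates $\Gamma$. In particular, the greatest common divisor of the integers $w\cdot x$, for $w\in W$, divides $D$. Taking $v$ in the direction of the projection of $x$, we also find that
\begin{equation}\label{e:w}
\max_{w\in W}|w\cdot x|\geq R\,|x\wedge y|/|y|\geq D\Delta/B.
\end{equation}

Let $(\alpha,\beta)\in\mathfrak{M}$ and $w\in W$. For any monomial $\mu$ of degree $d-1$ we have
$$
\alpha(w\cdot x)\mu(x)=\sum_iw_i\left(\alpha x_i\mu(x)+\beta y_i\mu(y)\right).
$$
The Cauchy--Schwarz inequality gives $\sum_\mu\|\alpha(w\cdot x)\mu(x)\|^2\leq9R^2(n+1)d^3\leq d^{24}$. Since $N_{d-1,n}\geq N/4$, it follows from Lemma \ref{l:minor} that there is an integer $k_w$ with
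$$
|\alpha(w\cdot x)-k_w|\leq2d^{12}N^{-1/2}B^{1-d}.
$$
As $|w\cdot x|\leq B^2$, we have $|k_w(w'\cdot x)-k_{w'}(w\cdot x)|<1$ for all $w,w'\in W$. Hence the fractions $k_w/(w\cdot x)$ with $w\cdot x\neq0$ are all equal, and their reduced denominator divides $D$. By \eqref{e:w}, there is an integer $a$ such that
\begin{equation}\label{e:alpha}
\left|\alpha-\frac aD\right|\leq\frac{2d^{12}B^2}{D\Delta}\cdot\frac1{N^{1/2}B^d}.
\end{equation}

If $(\alpha,\beta)$ and $(\alpha,\beta')$ both lie in $\mathfrak{M}$, then $\sum_m\|(\beta-\beta')y^m\|^2\leq4d^3$. Lemma \ref{l:minor} gives $\|\beta-\beta'\|\leq2d^{3/2}N^{-1/2}B^{-d}$. Thus $\mathfrak{M}$ has measure $O(d^{14}B^2\Delta^{-1}N^{-1}B^{-2d})$, which proves the first claim.

Now suppose that the pair is generic. By \eqref{e:alpha} and its analogue for $\beta$, every point of $\mathfrak{M}$ has the form $(a/2+\alpha',b/2+\beta')$, with $a,b\in\{0,1\}$ and $|\alpha'x^m+\beta'y^m|\leq1/4$ for all $m$. If $a\neq b$ then each monomial in $x_0,\dots,x_d$ contributes at least $1/16$ to $\Phi$, which is impossible. If $a=b$ then $\Phi=\sum_m(\alpha'x^m+\beta'y^m)^2$, since $x\equiv y\bmod2$. Extending the two resulting Gaussian integrals to $\RR^2$, we see that the integral in \eqref{e:pair} is at most
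$$
2\cdot\frac{2}{\pi\sigma(x)\sigma(y)\sqrt{1-\rho^2}}.
$$
The second claim now follows from Lemma \ref{l:first}.
\end{proof}

\begin{lemma}\label{l:half}
The form $f$ has a zero in $U$ with probability at least $\frac12-O(e^{-cd})$.
\end{lemma}

\begin{proof}
Let $X$ be the number of zeros in $U$. By \eqref{e:U} and Lemma \ref{l:first}, we have $\EE X\gg d^{d-3}2^{-d}\geq e^d$. We shall prove that, for each $x\in U$,
\begin{equation}\label{e:exc}
\sum_{y}B^2/\Delta\ll e^{-cd}\,\#U,
\end{equation}
where $y\neq\pm x$ runs over the elements of $U$ for which the pair is not generic. All the $p(y)$ have the same order of magnitude, so Lemma \ref{l:pair} then yields
$$
\EE X^2\leq2\EE X+(2+O(e^{-cd}))(\EE X)^2.
$$
The lemma follows from this, since $\Pr(X>0)\geq(\EE X)^2/\EE X^2$. Let $\Sigma^{(1)}$ and $\Sigma^{(2)}$ be the contributions to \eqref{e:exc} from $\Delta<B^2/d^4$ and $\Delta\geq B^2/d^4$, respectively.

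\subsubsection*{Analysis of $\Sigma^{(1)}$}
The lattice $\ZZ^{n+1}\cap(\QQ x+\QQ y)$ has a basis $x,z$ with $0\leq z_0<|x_0|$. Then $|x\wedge z|=\Delta$ and $y=ax\pm Dz$ for some integer $a$. Suppose that $Z\leq\Delta<2Z$. The inequalities $|x_0z_i-x_iz_0|\leq2Z$ leave at most $2B(4Z/B+1)^n$ choices for $z$. There are $O(dB^2/Z)$ choices for $D$, and then $O(1)$ choices for $a$, since $|y_0|\in I$. Summing over powers of two $Z\leq B^2/d^4$, we obtain
$$
\Sigma^{(1)}\ll\sum_ZdB^5Z^{-2}(4Z/B+1)^n\ll d\,5^nB^5+d^9(5/d^4)^nB^{n+1}.
$$
This is $O(e^{-d}\#U)$, by \eqref{e:U}.

\subsubsection*{Analysis of $\Sigma^{(2)}$}
Here $B^2/\Delta\leq d^4$ and $D\leq2d^5$. Fix $|y_0|,\dots,|y_n|$ and let the signs vary uniformly. If $2<D\leq2d^5$, then $D\nmid2x_0y_i$ for $i\leq d$, because $|x_0|$ and $|y_i|$ are primes exceeding $D$. The congruences $x_0y_i\equiv x_iy_0\bmod D$ thus determine the signs of $y_1,\dots,y_d$ from that of $y_0$. Each such value of $D$ therefore occurs with probability at most $2^{-d}$.

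In the mean of $\rho^2$ over the signs, only the pairs $m\equiv m'\bmod2$ survive. By \eqref{e:parity} this mean is $O((3/4)^d)$, so that $\rho^2>(7/8)^d$ with probability $O((6/7)^d)$. Altogether,
$$
\Sigma^{(2)}\ll d^4\left(d^52^{-d}+(6/7)^d\right)\#U,
$$
which completes the proof of \eqref{e:exc}.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

For $0\leq t\leq\nu$, put
$$
G(t,\nu)=t\log2+\nu\log\nu-(\nu-t)\log(\nu-t)-\tfrac12t\log t-\tfrac12(1+t)\log(1+t).
$$
If $\ell=td$ and $n=\nu d$, with $\nu$ bounded, then Stirling's formula gives
\begin{equation}\label{e:G}
2^\ell\binom{n+1}{\ell+1}N_{d,\ell}^{-1/2}=\exp\left(G(t,\nu)d+O(\log d)\right).
\end{equation}
The function $G$ is concave in $t$ and vanishes at $t=0$. Moreover, $G(1/3,\nu)$ is increasing in $\nu$ and vanishes at $\nu=\nu_0$.

If $d$ is not a power of $2$, there is an admissible $\ell\in[d/12,d/3]$. Indeed $q\leq d/3$, so we may take $\ell=q$ when $q\geq d/12$, and otherwise the interval contains an odd multiple of $q$. For this $\ell$ and any $\nu>\nu_0$, concavity yields
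\begin{equation}\label{e:Gpos}
G(\ell/d,\nu)\geq\tfrac14G(1/3,\nu)>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:double}]
We may assume that $\ve<1/2$, and we allow constants to depend on $\ve$. By monotonicity in $n$, it suffices to treat the following two cases. In both of them
$$
F=\binom{n+1-2h}{\ell+1-h}\quad\text{satisfies}\quad2^\ell FN_{d,\ell}^{-1/2}\geq1.
$$
If $d$ is a power of $2$, take $h=\lfloor\ve d\rfloor$, $n=d+h$ and $\ell=d$. Then $F=1$ and $N_{d,d}\leq4^d$. Otherwise take $n=\lfloor(\nu_0+\ve)d\rfloor$, with $\ell$ as in \eqref{e:Gpos}, and $h=\lfloor\ve'd\rfloor$. The required inequality follows from Stirling's formula and continuity, if $\ve'>0$ is small enough in terms of $\ve$.

By Hoeffding's inequality, a Hamming ball of radius $h/4$ in $\{0,1\}^h$ has at most $2^he^{-h/8}$ elements. As in the Gilbert--Varshamov bound, we may therefore greedily choose $K=\lfloor e^{h/8}/100\rfloor$ words whose mutual distances exceed $h/4$. For each chosen word $w=(w_0,\dots,w_{h-1})$, put $T_w=\{2j+w_j:0\leq j<h\}$. Let $\mathcal{F}_w$ consist of the $F$ sets of size $\ell+1$ that meet $\{0,\dots,2h-1\}$ in $T_w$.

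A shared monomial on a member of $\mathcal{F}_w$ omits all the variables in $T_w\setminus T_{w'}$, for some $w'\neq w$. By \eqref{e:ratios}, the number of such monomials is at most
$$
K2^{-h/4}N_{d,\ell}\leq N_{d,\ell}/100.
$$
Lemma \ref{l:trials}, with $\tau=1$, now gives
$$
1-r_{d,n}(1)\leq e^{-cK}+\exp(-c(4/3)^\ell).
$$
This is satisfactory, since $h\gg d$ and $\ell\gg d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fano}]
If $d$ is not a power of $2$ then the estimate for $r_{d,n}$ follows from Theorem \ref{t:double}. Suppose that $d$ is a power of $2$. For $n=d$, Lemmas \ref{l:local}(1) and \ref{l:half} show that both $r_{d,d}$ and the proportion of everywhere locally soluble hypersurfaces lie between $\frac12-O(e^{-cd})$ and $\frac12-2^{-d-3}$.

For $n=d+1$, apply Lemma \ref{l:half} with $u=2$ and with $u=4$. By Lemma \ref{l:local}(2), a zero in the corresponding set $U$ forces $f(1,\dots,1,0)\equiv u\bmod4$. The two events are therefore disjoint, whence $r_{d,d+1}\geq1-O(e^{-cd})$. Larger $n$ follow by monotonicity. In every case, the assertion about the Hasse principle is an immediate consequence.
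\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poisson}]
It suffices to argue along sequences. If $n>2d/5$ then $r_{d,n}(1)\to1$ by Theorem \ref{t:double}, while $\Lambda_{d,n}\to\infty$ by \eqref{e:G} and \eqref{e:Gpos}. Suppose then that $n\leq2d/5$. By Lemma \ref{l:mid} we may take $B=1$, and we may assume that $\Lambda_{d,n}$ has a limit in $[0,\infty]$. If this limit is finite then Lemma \ref{l:poisson} applies.

If it is infinite, fix $A\geq1$ and let $n'\leq n$ be minimal such that $\Lambda_{d,n'}\geq A$. For $\ell\leq(1-\delta)n'$ we have $\binom{n'+1}{\ell+1}\leq\frac2\delta\binom{n'}{\ell+1}$. Hence Lemma \ref{l:tails} gives
$$
\Lambda_{d,n'}\leq\frac2\delta\Lambda_{d,n'-1}+o(1)\leq\frac{2A}\delta+o(1).
$$
Applying Lemma \ref{l:poisson} along subsequences, we deduce that
$$
r_{d,n}(1)\geq r_{d,n'}(1)\geq1-e^{-A}+o(1).
$$
Since $A$ is arbitrary, the proof is complete.
\end{proof}

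We can now justify the examples that follow Theorem \ref{t:poisson}. Suppose that $q$ is fixed and $n\sim\kappa d^{q/(2q+2)}$. The bound $\lambda_\ell\leq(n+1)(2(n+1)/d^{1/2})^\ell$ shows that the terms with $\ell>q$ are negligible, so that
$$
\Lambda_{d,n}\to\sqrt{\frac{2\,q!}{\pi}}\,\frac{2^q\kappa^{q+1}}{(q+1)!}.
$$
If instead $d=3\cdot2^k$, then every admissible $\ell$ is at least $d/3$. In this case \eqref{e:G} and concavity give $\Lambda_{d,n}\to0$ for $n\leq(\nu_0-\ve)d$.

\begin{proof}[Proof of Theorem \ref{t:small}]
Apply Lemma \ref{l:trials} with $\ell=q$, taking each of the $K=\binom{n+1}{q+1}$ subsets of size $q+1$ as a family on its own. Thus $F=1$ and $\tau=(q+1)/(n+1)$. A shared monomial on such a set omits one of its variables, so the number of these monomials is at most
$$
(q+1)N_{d,q-1}=\frac{q(q+1)}{d+q}N_{d,q}\leq\frac{N_{d,q}}{100}.
$$
Since $N_{d,q}\geq(d/q)^q\geq4^q$, we have $K\min\{1,2^qN_{d,q}^{-1/2}\}\geq\lambda_q$. Also $\tau^{-1}(4/3)^q\gg n$, and the first assertion follows.

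Finally, the integers $d$ with $q\leq\log\log d$ have density $1$. For these $d$ and for $n\geq d^{1/2}$, we have
$$
\lambda_q\gg2^q\left(\frac n{q+1}\right)^{q+1}(2d)^{-q/2}\geq\frac n{(q+1)^{q+1}}=n^{1-o(1)},
$$
which gives the second assertion.
\end{proof}

\end{document}
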